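\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\si{\sigma}\def\ep{\epsilon}
\def\d{\partial}\def\ii{\sqrt{-1}}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\PP{\mathbb{P}}
\def\f{{\bf f}}\def\g{{\bf g}}\def\x{{\bf x}}\def\m{{\bf m}}\def\one{{\bf 1}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}\def\lieh{\mathfrak{h}}
\def\wt{\widetilde}\def\wh{\widehat}
\def\LL{\langle\!\langle}\def\RR{\rangle\!\rangle}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Fano orbifold curves and ADE-Toda hierarchies]{Gromov--Witten theory of Fano orbifold curves and ADE-Toda hierarchies without mirror symmetry}
\author{Claude}
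\date{Autonomous unpublished manuscript}

\begin{abstract}
Milanov, Shen and Tseng proved that the total descendant potential of a Fano orbifold curve $\PP^1_{a_1,a_2,a_3}$ is a tau-function of a Kac--Wakimoto hierarchy of ADE type. We give a shorter proof, which needs no Landau--Ginzburg mirror, no $\Gamma$-conjecture and no monodromy theory of phase factors. The root system is read off from the quantum differential equation near $Q=0$, where it is solved by the roots of three trinomials. The only invariant of positive degree that we evaluate is the one counting the identity map. Beyond the standard formalism of Gromov--Witten theory, the proof uses only the Givental--Teleman and Witten--Kontsevich theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between Gromov--Witten (GW) theory and integrable systems begins with the theorem of Witten and Kontsevich \cite{W,Ko}: the descendant potential of a point is a tau-function of KdV. For $\PP^1$ the role of KdV is played by the Toda hierarchy \cite{Ge,DZ}, and for a line with two orbifold points by the bigraded Toda hierarchy \cite{MT,CvdL}. Milanov, Shen and Tseng \cite{MST} treated all Fano orbifold curves and found a Kac--Wakimoto hierarchy of type $A$, $D$ or $E$, which they named the ADE-Toda hierarchy. Our aim is a short proof of their theorem.

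Their proof follows the method of Givental \cite{G1} and Givental--Milanov \cite{GM}. The Hirota quadratic equations (HQE) are written in terms of periods, and are reduced to KdV near each singular point of the periods. Two steps carry most of the weight. The first identifies the vanishing cycles with an explicit affine root system. It uses the Landau--Ginzburg mirror and its primitive form \cite{Ro,IST2}, the toric mirror theorem, quantum Lefschetz, and Iritani's $\Gamma$-integral structure for toric orbifolds \cite{Ir}. The second shows that the phase factors of the vertex operators are compatible with the monodromy over the whole complement of the discriminant.

Later work keeps both steps. The second was generalized in \cite{M1}. The extension of the hierarchy in type $D$ \cite{CM} quotes the first from \cite{MST}. Milanov's recent treatment of the elliptic orbifold lines \cite{M2} relies on the refined Dubrovin conjecture and on the analytic theory of the phase factors. We replace the first step by an elementary argument, and we show that the second is not needed.

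\subsection{GW theory of Fano orbifold curves}
Let ${\bf a}=(a_1,a_2,a_3)$ be positive integers such that
\[
\chi:=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1>0,
\]
and let $\PP^1_{\bf a}$ be the projective line with orbifold points of orders $a_1,a_2,a_3$. Its Chen--Ruan cohomology $H$ has a basis consisting of $\phi_{01}=\one$, the point class $\phi_{02}=P$, and the units $\phi_{k,p}$ of the twisted sectors ($1\le k\le3$, $1\le p\le a_k-1$). Thus $\dim H=N+1$ with $N=a_1+a_2+a_3-2$. The complex degrees are $\nu_{01}=0$, $\nu_{02}=1$ and $\nu_{k,p}=p/a_k$. Define an involution of the indices by $(01)^*=(02)$ and $(k,p)^*=(k,a_k-p)$. The non-zero Poincar\'e pairings are $(\one,P)=1$ and $(\phi_{k,p},\phi_{k,a_k-p})=1/a_k$.

For $Q\in\C^*$ the total descendant potential is the generating series of the orbifold GW invariants \cite{CR,AGV},
\[
\cD_{\bf a}=\exp\sum_{g,n,d}\hbar^{g-1}\frac{Q^d}{n!}\langle{\bf t}(\psi),\dots,{\bf t}(\psi)\rangle_{g,n,d}.
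\]
It is regarded as a function of ${\bf q}(z)={\bf t}(z)-z\one=\sum q^i_\ell\phi_iz^\ell$.

\subsection{The Kac--Wakimoto hierarchy}
Let $\Delta^{(0)}\subset\lieh^{(0)}$ be the ADE root system of rank $N$ whose Dynkin diagram consists of a node $\gamma_b$ and three chains $\gamma_{k,1},\dots,\gamma_{k,a_k-1}$, with $\gamma_{k,1}$ joined to $\gamma_b$. Roots have $(\al|\al)=2$. Write $\omega_b,\omega_{k,p}$ for the fundamental weights and $s_{k,p}$ for the reflection in $\gamma_{k,p}$, and put
\[
\si_b=\prod_{k=1}^3(s_{k,a_k-1}\cdots s_{k,1}),\qquad \rho_b=-\sum_{k,p}\frac{\omega_{k,p}}{a_k}.
\]
Let $\kappa$ be any positive common multiple of $a_1,a_2,a_3$; this covers the choice made in \cite{MST}. Put $\eta=e^{2\pi\ii/\kappa}$ and $\eta_k=e^{2\pi\ii/a_k}$. The hierarchy is written in the $\si_b$-eigenbasis\footnote{These are the vectors defined in \cite[\S3.4]{MST} and used in the proof there. The eigenvalue of $\si_b$ on $H_i$ is $e^{-2\pi\ii\nu_i}$. The conjugate value is printed in \cite{MST}, which does not affect the formulas below.}
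\[
H_{01}=H_{02}=\sqrt{\kappa\chi}\,\omega_b,\qquad
H_{k,p}=\sqrt{\kappa/a_k}\Big(\omega_b+\sum_{m=1}^{a_k-1}\big(\eta_k^{-mp}-\eta_k^{(1-m)p}\big)\omega_{k,m}\Big).
\]
Its unknown is a sequence $\tau=(\tau_n(y))_{n\in\Z}$ of series in variables $y_{i,\ell}$, indexed by $I_+=\{(i,\ell):i\ne01,\ \ell\ge0\}$. Put $(e^\omega\tau)_n=\tau_{n-1}$ and $(\d_\omega\tau)_n=n\tau_n$. For $\al\in\Delta^{(0)}$ and $r=(\omega_b|\al)$ define
\begin{align*}
E_\al(\zeta)={}&e^{r\omega}\big(\zeta^{\kappa\chi r}e^{2\pi\ii(\rho_b|\al)}\big)^{\d_\omega}\\
&\times\exp\Big(\sum_{I_+}(\al|H_i)\zeta^{\kappa(\nu_i+\ell)}y_{i,\ell}\Big)
\exp\Big(-\sum_{I_+}(\al|H_{i^*})\frac{\zeta^{-\kappa(\nu_i+\ell)}}{\kappa(\nu_i+\ell)}\d_{y_{i,\ell}}\Big),\\
a_\al(\zeta)={}&B_\al\big(\zeta^{\kappa\chi r}e^{2\pi\ii(\rho_b|\al)}\big)^r,\qquad
B_\al=\kappa^{-2}\prod_{m=1}^{\kappa-1}(1-\eta^m)^{(\si_b^m\al|\al)}.
\end{align*}
Primes will distinguish the two factors of a tensor square. The HQE of the $\si_b$-twisted Kac--Wakimoto hierarchy is
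\begin{multline}\label{HQE}
\operatorname{Res}_{\zeta=0}\frac{d\zeta}{\zeta}\sum_{\al\in\Delta^{(0)}}a_\al(\zeta)\,E_\al(\zeta)\tau\otimes E_{-\al}(\zeta)\tau\\
=\Big(\sum_{k=1}^3\frac{a_k^2-1}{12a_k}+\frac\chi2(\d'_\omega-\d''_\omega)^2
+\sum_{I_+}(\nu_i+\ell)(y'_{i,\ell}-y''_{i,\ell})(\d_{y'_{i,\ell}}-\d_{y''_{i,\ell}})\Big)\tau\otimes\tau .
\end{multline}

\subsection{The main result}
We use the shorthands $a_{k,p}:=a_k$, $a_{02}:=\chi$ and $(\nu)_\ell:=\nu(\nu+1)\cdots(\nu+\ell-1)$. The two sets of variables are related by
\begin{equation}\label{change}
y_{i,\ell}=\frac{\kappa^{-\nu_i-\ell}}{\sqrt{\hbar\kappa a_i}}\,\frac{q^i_\ell}{(\nu_i)_{\ell+1}},\qquad (i,\ell)\in I_+ .
\end{equation}
The remaining variables $q^{01}_\ell$, $\ell\ge0$, are parameters, common to both tensor factors.

\begin{theorem}[{\cite[Theorem 1]{MST}}]\label{main}
For every ${\bf a}$ with $\chi>0$ and every $Q\in\C^*$, the formal series
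\[
\tau_n=(\kappa^\chi Q)^{n^2/2}\,\cD_{\bf a}(\hbar;{\bf q}+n\sqrt\hbar\,\one),\qquad n\in\Z,
\]
satisfy \eqref{HQE}.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{main}}
We work at a point $t=\sum t_k\phi_{k,1}$ of quantum cohomology, and define the periods as solutions of a linear differential equation in one variable $\la$. Its local monodromies are reflections. The key fact is that the reflection vectors are roots (Theorem \ref{roots}). At $Q=0$ the equation is solved by the roots of $\xi^{a_k}+t_k\xi=\la$, and this gives all reflection vectors but two. Linear algebra determines those two up to one constant, and Cauchy's formula fixes the constant.

Equation \eqref{HQE} says that a certain function of $\la$ has no $\la^{-2}$ term at infinity (Proposition \ref{compare}). We prove that this function is entire (Theorem \ref{entire}) by following it from infinity to each singular point along a straight ray. Along a ray the phase factors are given by Taylor's formula. Their monodromy is never needed, and there are no residues to add up.

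The new part is Section \ref{sec:roots}. Degenerating a Novikov variable is an idea used by Bayer \cite{Ba} for the semi-simplicity of blow-ups, and by Milanov--Xia \cite{MX} for some of their reflection vectors. For orbifold lines, semi-simplicity in general is proved in \cite{Ke}, and the Stokes matrices are computed by mirror symmetry in \cite{IT}. The use of associativity to propagate a single invariant of degree one comes from \cite{IST1}.

The rest shortens known arguments. Lemmas \ref{conj} and \ref{local} are due to Givental \cite{G1} and Dubrovin \cite{Du}, and the splitting into $A_1$ and $A_2$ terms to \cite{GM}. The calibrated periods, the symmetry of the phase factors and the integral in Lemma \ref{ray} appear in \cite{MST}. Writing the coefficients of the Casimir operator through phase factors follows \cite{FGM,BM,M2}, and a form of Lemma \ref{kdv2} is in \cite{M2}, where the observation is credited to Bakalov. We prove what we need of all these statements.

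Section \ref{sec:gw} states the results that we quote and introduces the periods. Section \ref{sec:roots} finds the reflection vectors. Section \ref{sec:toda} rewrites \eqref{HQE} in terms of periods, Section \ref{sec:main} completes the proof, and Section \ref{sec:ex} gives an example.

\section{Orbifold GW theory of $\PP^1_{\bf a}$ and its periods}\label{sec:gw}

\subsection{Quantum cohomology and the calibration operator}
Throughout, $t=\sum_{a_k>1}t_k\phi_{k,1}$, and $t_k:=0$ if $a_k=1$. Put
$\LL\cdots\RR_{g,n}=\sum_{m,d}\frac{Q^d}{m!}\langle\cdots,t,\dots,t\rangle_{g,n+m,d}$.
An invariant $\langle\phi_{i_1}\psi^{\ell_1},\dots,\phi_{i_n}\psi^{\ell_n}\rangle_{g,n,d}$ vanishes unless
\begin{equation}\label{dim}
\sum_j(1-\nu_{i_j}-\ell_j)=2-2g-\chi d .
\end{equation}
Since $\chi>0$ and $\nu_{k,1}<1$, every double bracket is a polynomial in $t$ and $Q$. Let $\bullet$ be the quantum product at $(t,Q)$, and put
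\[
E=\chi P+\sum_{a_k>1}\Big(1-\frac1{a_k}\Big)t_k\phi_{k,1},\qquad
\theta\phi_i=\Big(\frac12-\nu_i\Big)\phi_i,\qquad \rho=\chi P\cup .
\]
The operator $E\bullet$ is symmetric and $\theta$ is skew-symmetric.

For $H$-valued series in $z^{\pm1}$ put $\Omega(\f,\g)=\operatorname{Res}_{z=0}(\f(-z),\g(z))\,dz$. We write $\f_+$ and $\f_-$ for the parts of $\f$ with non-negative and negative powers of $z$. The calibration $S=1+S_1z^{-1}+\cdots$ is defined by $(Sa,b)=(a,b)+\LL\frac{a}{z-\psi},b\RR_{0,2}$. We use its standard properties \cite{G2}: it preserves $\Omega$, we have $S_1\one=t$, and
\begin{gather}
W(\f_+,\g_+):=\LL\f_+(\psi),\g_+(\psi)\RR_{0,2}=\Omega((S\f_+)_+,S\g_+),\notag\\
z\d_zS=[\theta,S]+z^{-1}(S\rho-E\bullet S),\qquad zQ\d_QS=P\bullet S-S\,P\cup .\label{Sode}
\end{gather}
The first equation in \eqref{Sode} reads $(\ell+\operatorname{ad}\theta)S_\ell=E\bullet S_{\ell-1}-S_{\ell-1}\rho$. Hence
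\begin{equation}\label{Sbound}
\|S_\ell\|\le C_0^\ell/\ell!
\end{equation}
with a constant $C_0$ that is uniform for bounded $(t,Q)$.

\subsection{Vertex operators}
Let $\x=\sum_{\ell\ge0}x^i_\ell\phi_iz^\ell$. A series $\f$ defines the vertex operator $\Gamma_\f G(\x)=e^{\Omega(\f,\x)}G(\x-\f_+)$. We mostly use $Y_\f=\Gamma_\f\otimes\Gamma_{-\f}$, for which
\begin{equation}\label{Y}
Y_\f G(\x',\x'')=e^{\Omega(\f,\x'-\x'')}G(\x'-\f_+,\x''+\f_+),\qquad
Y_\f Y_\g=e^{2\Omega(\f_+,\g)}Y_{\f+\g}.
\end{equation}
Let $Y^{(2)}_\f$ be the coefficient of $h^2$ in $Y_{h\f}$. For a one-dimensional $H=\C$ and $s=\sqrt{\la-u}$ put
\[
\f_{A_1}(s)=\sum_{n\in\Z}(-z)^n\,\d_\la^{n+1}\big(2\sqrt2\,s\big),
\]
where $\d_\la^{-1}$ is integration from $u$. This series is odd in $s$, and
\begin{equation}\label{A1}
\Omega(\f_{A_1}(s)_+,\f_{A_1}(s'))=-4\sum_{n\ge0}\frac{(s'/s)^{2n+1}}{2n+1}=2\log\frac{s-s'}{s+s'} .
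\end{equation}

\subsection{Higher genus reconstruction}
Put $\ep=\sqrt\hbar$ and
\[
\cD_t(\x)=\exp\sum_{n\ge1,\ 2g-2+n\ge0}\frac{\ep^{2g-2+n}}{n!}\LL\x(\psi),\dots,\x(\psi)\RR_{g,n}.
\]
The ancestor potential $\cA_t(\x)$ is defined in the same way, with $2g-2+n>0$ and with the $\psi$-classes pulled back from $\overline{\mathcal M}_{g,n}$. For dimension reasons $\cA_t\in\C[\x][\![\ep]\!]$, that is, each power of $\ep$ carries a polynomial in finitely many variables. Let $\cA_{\rm pt}(\ep;\x)$ be the same series for a point. We quote three theorems, all of which are also used in \cite{MST}.

\smallskip
\noindent{\bf (I) Descendants and ancestors} \cite{KM,G2}. We have $\cD_t=\wh S^{-1}\cA_t$, where
\[
\wh S^{-1}G(\x):=e^{W(\x,\x)/2}G((S\x)_+).
\]

\noindent{\bf (II) Givental--Teleman} \cite{G2,Te}; see \cite{PPZ} for these conventions. Suppose that $E\bullet$ has distinct eigenvalues $u_1,\dots,u_{N+1}$, and let $e_j$ be orthonormal eigenvectors. There is a unique series $R=1+R_1z+\cdots$ with
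\begin{equation}\label{Rode}
z\d_zR=\theta R-z^{-1}[E\bullet,R],
\end{equation}
and it preserves $\Omega$. Put $V(\f_-,\g_-)=\Omega((R\f_-)_+,R\g_-)$. Let $V(\d,\d)$ be the second order operator with constant coefficients that multiplies $e^{\Omega(\f,\x)}$ by $V(\f_-,\f_-)$. Its coefficients are those of the usual series $(1-R(z)^{-1}R(-w))/(z+w)$. Then, up to a constant factor,
\[
\cA_t=\wh R\prod_j\tau^{(j)},\qquad \wh RG(\x):=\big(e^{V(\d,\d)/2}G\big)(R^{-1}\x).
\]
Here $\tau^{(j)}\in\C[\x][\![\ep]\!]$ depends only on $(\x,e_j)$, namely
\[
\tau^{(j)}=\cA_{\rm pt}\Big(\frac{\ep}{(\one,e_j)};\ \big(\x+\ep^{-1}z(\one-R^{-1}\one),e_j\big)\Big).
\]

\noindent{\bf (III) Witten--Kontsevich} \cite{W,Ko}. The series $\tau=\cA_{\rm pt}$ is a tau-function of KdV in the times $x_\ell/(2\ell+1)!!$. In bilinear form (see \cite{G1}),
\begin{equation}\label{kdv1}
\big(Y_{\f_{A_1}(s)/2}-Y_{-\f_{A_1}(s)/2}\big)\,\tau^{\otimes2}\in s\,\C[\x',\x''][\![s^2,\ep]\!].
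\end{equation}
This property survives a rescaling of $\ep$ and a common translation of $\x'$ and $\x''$. So every $\tau^{(j)}$ has it.

\smallskip
Below, $\wh S^{-1}$ and $\wh R$ act on both tensor factors. We apply the next lemma to series in $\la^{-1/\kappa}$ in case (a), and in $s$ in case (b). All sums then converge formally.

\begin{lemma}\label{conj}
{\rm(a)} $\Omega((S\f)_+,S\g)=\Omega(\f_+,\g)+W(\f_+,\g_+)$ and $Y_\f\,\wh S^{-1}=e^{W(\f_+,\f_+)}\wh S^{-1}Y_{S\f}$.

{\rm(b)} $\Omega((R\f)_+,R\g)=\Omega(\f_+,\g)+V(\f_-,\g_-)$ and $\wh R\,Y_\f=e^{V(\f_-,\f_-)}Y_{R\f}\,\wh R$.
\end{lemma}

\begin{proof}
The first identities hold because $S$ and $R$ preserve $\Omega$, while $(S\f_-)_+=0$ and $(R\f_+)_-=0$. In particular $\Omega(\f,\x)-W(\f_+,\x)=\Omega(S\f,(S\x)_+)$. Expanding $W(\x-\f_+,\x-\f_+)$ now gives $\Gamma_\f\wh S^{-1}=e^{W(\f_+,\f_+)/2}\wh S^{-1}\Gamma_{S\f}$.

Moving $e^{V(\d,\d)/2}$ past $e^{\Omega(\f,\x)}$ produces the factor $e^{V(\f_-,\f_-)/2}$ and a translation by $-R^{-1}(R\f_-)_+$. Together with the translation by $-\f_+$ this makes $-R^{-1}(R\f)_+$. Hence $\wh R\,\Gamma_\f=e^{V(\f_-,\f_-)/2}\Gamma_{R\f}\wh R$.
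\end{proof}

\subsection{The periods}
Let $\lieh=\C^{N+1}$, with linear coordinates called $\rk$, $\deg$ and $c_{k,p}$. Put $c_{01}=c_{02}=\chi\rk$ and
\begin{equation}\label{form}
(v|w)=\sum_{i\ne01}\frac{c_i(v)c_{i^*}(w)}{a_i}.
\end{equation}
The kernel of this form is spanned by the vector $\delta$ with $\deg\delta=1$ and all other coordinates zero. For $v\in\lieh$ put
\[
\wt Z_v(\la)=\rk(v)(\chi\log\la-\log Q)+2\pi\ii\deg v .
\]
The {\em calibrated periods} $\wt I^{(n)}_v(\la)\in H$, $n\in\Z$, are defined by $\wt I_v^{(n+1)}=\d_\la\wt I_v^{(n)}$ and, for $\ell\ge0$ and $i\ne01$,
\begin{equation}\label{cal}
(\wt I_v^{(-\ell-1)},\one)=\frac{\la^\ell}{\ell!}\Big(\wt Z_v-\chi\rk(v)\sum_{m=1}^\ell\frac1m\Big),\qquad
(\wt I_v^{(-\ell-1)},\phi_i)=\frac{c_i(v)}{a_i}\,\frac{\la^{\nu_i+\ell}}{(\nu_i)_{\ell+1}} .
\end{equation}
The series $\wt\f_v(\la)=\sum_n\wt I_v^{(n)}(\la)(-z)^n$ then has
\begin{equation}\label{calplus}
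\wt\f_v(\la)_+=\rk(v)\one+\sum_{I_+}c_{i^*}(v)\,(\nu_i)_\ell\,\la^{-\nu_i-\ell}\phi_iz^\ell .
\end{equation}
The {\em periods} $I^{(n)}_v$ are defined by $\f_v(\la)=\sum_nI_v^{(n)}(\la)(-z)^n:=S\,\wt\f_v(\la)$. They converge for large $|\la|$, by \eqref{Sbound} and because $\wt I^{(\ell)}_v=O(\ell!\,|\la|^{-\ell})$ for $\ell\ge0$. We have $I_\delta^{(-1)}=2\pi\ii\,P$, and
\begin{equation}\label{asym}
I_v^{(-1)}=\wt I_v^{(-1)}-\rk(v)\,t+o(1),\qquad I_v^{(0)}=\wt I_v^{(0)}+o(\la^{-1})\qquad(\la\to\infty).
\end{equation}
The periods satisfy
\begin{equation}\label{ode}
\d_\la I^{(n)}_v=I^{(n+1)}_v,\quad
(\la-E\bullet)I^{(n+1)}_v=\big(\theta-n-\tfrac12\big)I^{(n)}_v,\quad
Q\d_QI^{(n)}_v=-P\bullet I^{(n+1)}_v .
\end{equation}
Indeed, by \eqref{cal} the calibrated periods satisfy these equations with $\rho$ and $P\cup$ in place of $E\bullet$ and $P\bullet$, and \eqref{Sode} turns one system into the other.

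So the periods continue analytically along any path avoiding the spectrum of $E\bullet$. By \eqref{asym} the map $v\mapsto I_v^{(-1)}$ is injective. It is therefore an isomorphism from $\lieh$ onto the space of solutions of
\begin{equation}\label{ode1}
(\la-E\bullet)\,\d_\la I=\big(\theta+\tfrac12\big)I .
\end{equation}
Finally,
\begin{equation}\label{saito}
\big(I_v^{(0)},(\theta+\tfrac12)I_w^{(-1)}\big)=(v|w).
\end{equation}
To see this, note that by \eqref{ode} the left side has derivative $((\theta-\frac12)I^{(0)}_v,I^{(0)}_w)+(I^{(0)}_v,(\theta+\frac12)I^{(0)}_w)=0$, and that by \eqref{asym} its limit at infinity is \eqref{form}.

\begin{lemma}\label{local}
Suppose that $E\bullet$ has distinct eigenvalues. Continue the periods along a path to a neighbourhood of an eigenvalue $u$ with unit eigenvector $e$. Then there is $\be\in\lieh$ with
\[
\f_\be(\la)=R\,e\,\f_{A_1}(s),\qquad s=\sqrt{\la-u}.
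\]
Moreover $(\be|\be)=2$, and $\f_v$ is holomorphic at $u$ whenever $(v|\be)=0$. Thus the local monodromy is the reflection $s_\be(v)=v-(v|\be)\be$.
\end{lemma}

We call $\pm\be$ the {\em reflection vector} of the path.

\begin{proof}
The system \eqref{ode1} has a simple pole at $u$. Its residue is $\theta+\frac12$ followed by the orthogonal projection to $\C e$, which has rank one and trace $\frac12$. So there is an $N$-dimensional space of holomorphic solutions. Up to scale there is exactly one solution in $sH[\![s^2]\!]$, and it converges.

The first two equations in \eqref{ode} say that $\f_v$ is killed by $z\d_\la+1$ and by $z\d_z+\frac12-\theta+z^{-1}(E\bullet{}-\la)$. The series $\f_{A_1}$ is killed by $z\d_\la+1$ and by $z\d_z+\frac12+z^{-1}(u-\la)$. Hence, by \eqref{Rode}, the coefficients of $Re\f_{A_1}$ satisfy those two equations. The coefficient of $(-z)^{-1}$ lies in $sH[\![s^2]\!]$, so it equals $I^{(-1)}_\be$ for some $\be$.

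The operator $\theta-n-\frac12$ is invertible for $n\le-2$, so \eqref{ode} recovers all $I^{(n)}$ from $I^{(-1)}$ without creating poles. Thus $\f_\be=Re\f_{A_1}$, and $\f_v$ is holomorphic when $I_v^{(-1)}$ is. For such $v$ and $w=\be$ the left side of \eqref{saito} is odd in $s$, so $(v|\be)=0$. Letting $s\to0$ in \eqref{saito} gives $(\be|\be)=4(e,(\theta+\frac12)e)=2$. By dimension, the holomorphic solutions form all of $\be^\perp$.
\end{proof}

\section{Reflection vectors and the root system}\label{sec:roots}

\subsection{The affine root system}\label{sec:lattice}
For $\m\in\Z^3$ define $L_\m\in\lieh$ by
\[
\rk L_\m=1,\qquad \deg L_\m=\sum_k\frac{m_k}{a_k},\qquad c_{k,p}(L_\m)=\eta_k^{m_kp},
\]
and let $\Lambda$ be the $\Z$-span of these vectors. (In \cite{MST} they are the classes of line bundles.) By \eqref{form},
\begin{equation}\label{LL}
(L_\m|L_{\m'})=\#\{k:m_k\equiv m'_k \bmod a_k\}-1 .
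\end{equation}
Let ${\bf e}_k$ be the standard basis of $\Z^3$. We have $L_{\m+a_k{\bf e}_k}=L_\m+\delta$ and $L_\m-L_0=\sum_k(L_{m_k{\bf e}_k}-L_0)$. So $\Lambda$ is generated by $\delta$ and
\[
\gamma_b:=L_0,\qquad \gamma_{k,p}:=L_{-p{\bf e}_k}-L_{(1-p){\bf e}_k}.
\]
By \eqref{LL} the Gram matrix of the $\gamma$'s is the Cartan matrix of $\Delta^{(0)}$. This identifies $\lieh$ with $\lieh^{(0)}\oplus\C\delta$. The vectors of norm $2$ in an ADE root lattice are the roots, so the vectors of norm $2$ in $\Lambda$ form the set $\Delta=\Delta^{(0)}+\Z\delta$. Evaluating on the simple roots we find
\begin{equation}\label{dict}
\rk v=(\omega_b|v),\qquad \deg v=(\rho_b|v),\qquad \sqrt{\kappa/a_i}\,c_i(v)=(v|H_i)\qquad(v\in\lieh^{(0)},\ i\ne01).
\end{equation}
Comparison with \eqref{form} gives $(H_i|H_{j^*})=\kappa\delta_{ij}$ for $i,j\ne01$. In particular $(\omega_b|\omega_b)=1/\chi$.

A counterclockwise turn along a large circle takes $\wt\f_v$ to $\wt\f_{\si v}$, where $\si L_\m=L_{\m+(1,1,1)}-\delta$. This is an isometry of $\Lambda$. Modulo $\delta$, the reflection $s_{k,p}$ acts on the $L_\m$ by exchanging the residues $-p$ and $1-p$ of $m_k$. So $s_{k,a_k-1}\cdots s_{k,1}$ adds $1$ to $m_k$, and $\si\equiv\si_b$ modulo $\delta$.

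\subsection{The quantum product near $Q=0$}
Put
\[
F_k(\xi)=\xi^{a_k}+t_k\xi,\qquad T=\prod_{k=1}^3F_k'(0)=\prod_{a_k>1}t_k .
\]
Call $t$ {\em generic} if $T\ne0$ and the $N-1$ critical values of $F_1,F_2,F_3$ are distinct. At a critical point $F_k(\xi)=(1-1/a_k)t_k\xi$. So generic $t$ are dense, and their critical values are non-zero. For the rest of this section $t$ is generic and fixed.

\begin{lemma}\label{product}
We have
\begin{equation}\label{PP}
P\bullet P=QT\Big(\one+\sum_{a_k>1}\frac{a_k}{t_k}\phi_{k,a_k-1}\Big)+O(Q^2).
\end{equation}
At $Q=0$ we have $P\bullet\phi_i=0$ for $i\ne01$, $\phi_{k,p}\bullet\phi_{k',p'}=0$ for $k\ne k'$, and
\begin{equation}\label{rel}
\phi_{k,p}=\phi_{k,1}^{\,p},\qquad a_k\phi_{k,1}^{\,a_k}+t_k\phi_{k,1}=P\qquad(a_k>1),
\end{equation}
where powers are taken with respect to $\bullet$.
\end{lemma}

\begin{proof}
Consider a non-zero invariant of genus $0$ and degree $1$ whose insertions are twisted classes, and give $\phi_i$ the weight $1-\nu_i>0$. The line bundle of the $k$-th orbifold point has degree $1/a_k$. The degree of its pull-back is congruent modulo $\Z$ to the sum of the ages at the marked points. So the total weight of the insertions $\phi_{k,p}$ with given $k$ is congruent to $-1/a_k$, and hence is at least $1-1/a_k$. By \eqref{dim} all the weights add up to $2-\chi=\sum_k(1-1/a_k)$, so equality holds for each $k$.

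If all insertions but one come from $t$, it follows that there is exactly one $\phi_{k,1}$ for each $a_k>1$, and nothing else. The only such stable map is the identity. It is unobstructed and has no automorphisms, so the invariant is $1$. The divisor equation now gives \eqref{PP}.

At $Q=0$ only constant maps contribute. This and the divisor equation give the vanishing statements. For $p\le a_k-2$, by \eqref{dim}, the product $\phi_{k,1}\bullet\phi_{k,p}$ differs from the Chen--Ruan product $\phi_{k,p+1}$ by a multiple of $\one$. Pairing with $P$ shows that the multiple is zero.

Finally, compare the coefficients of $Q$ in $\phi_{k,1}\bullet(P\bullet P)=(\phi_{k,1}\bullet P)\bullet P$. On the left we get $T(\phi_{k,1}+\frac{a_k}{t_k}\phi_{k,1}^{a_k})$. On the right only the $\one$-component of $\phi_{k,1}\bullet P$ contributes. It equals $(\phi_{k,1},P\bullet P)=QT/t_k+O(Q^2)$, so we get $TP/t_k$.
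\end{proof}

\begin{lemma}\label{spectrum}
As $Q\to0$, $N-1$ eigenvalues of $E\bullet$ tend to the critical values of the $F_k$. The other two, $u'$ and $u''$, tend to $0$ and satisfy $(u'-u'')^2\sim16TQ$. In particular, the eigenvalues are distinct for small $Q\ne0$.
\end{lemma}

\begin{proof}
At $Q=0$ the operator $E\bullet$ preserves the flag $\C P\subset\operatorname{span}\{\phi_i\}_{i\ne01}\subset H$, and is zero on the first and last graded pieces. The middle piece is $\bigoplus_k\xi\C[\xi]/(\xi F_k')$. There $E$ acts by $(1-1/a_k)t_k\xi=F_k-\xi F'_k/a_k$. This gives the limits.

Write $u'=\varphi(E)$ for a character $\varphi$ of the algebra $(H,\bullet)$. Characters stay bounded as $Q\to0$. By Lemma \ref{product}, a character at $Q=0$ kills $P$ and all but at most one $\phi_{k,1}$; so if it kills $E$, it kills every $\phi_i$ with $i\ne01$. Hence $\varphi(\phi_i)\to0$ for these $i$. Now \eqref{PP} gives $\varphi(P)^2\sim TQ$. The relation \eqref{rel} holds up to $O(Q)$ and gives $t_k\varphi(\phi_{k,1})\sim\varphi(P)$. Therefore
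\[
u'\sim\Big(\chi+\sum_k(1-1/a_k)\Big)\varphi(P)=2\varphi(P),\qquad (u')^2\sim4TQ ,
\]
and likewise $(u'')^2\sim4TQ$. The sum $u'+u''$ is holomorphic in $Q$ and vanishes at $0$. So $(u'-u'')^2=2(u')^2+2(u'')^2+O(Q^2)\sim16TQ$.
\end{proof}

\subsection{The periods at $Q=0$}
The constant $P$ solves \eqref{ode1}. By \eqref{Sbound} and \eqref{cal}, the solution $I_v^{(-1)}+\rk(v)\log Q\cdot P$ is holomorphic at $Q=0$. Let $I^\circ_v$ be its value there. By \eqref{asym}, the $I_v^\circ$ are all the solutions of \eqref{ode1} at $Q=0$.

\begin{lemma}\label{explicit}
Let $\xi_k(\la)$ be the root of $F_k(\xi)=\la$, with the branch of its logarithm, for which $\log\xi_k=(\log\la+2\pi\ii\,m_k)/a_k+o(1)$ at infinity. Then
\[
I^\circ_{L_\m}=\la\,\one+\log\frac{\xi_1\xi_2\xi_3}{\la}\cdot P+\sum_{k,p}\frac{a_k}{p}\,\xi_k^{\,p}\,\phi_{k,a_k-p}.
\]
\end{lemma}

\begin{proof}
Let $I$ be the right side and put $\Phi=(\d_\la I,\cdot\,)$. Then
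\[
\Phi(P)=1,\qquad \Phi(\one)=\sum_k\frac{\d_\la\xi_k}{\xi_k}-\frac1\la,\qquad
\Phi(\phi_{k,1}^{\,p})=\xi_k^{\,p-1}\d_\la\xi_k\quad(1\le p\le a_k),
\]
where the case $p=a_k$ uses \eqref{rel} and $F_k'(\xi_k)\d_\la\xi_k=1$. Equation \eqref{ode1} says that $\Phi(\la\phi_i-E\bullet\phi_i)=\nu_i(I,\phi_i)$ for all $i$. We check it using
\[
\big(\la-(1-1/a_k)t_k\xi_k\big)\d_\la\xi_k=\xi_k/a_k .
\]
For $\phi_i=P$ both sides are $\la$. For $\phi_{k,p}$ both sides are $\xi_k^p/a_k$. For $\one$ the equation reads $\sum_k1/a_k-1-\chi=0$. So $I=I^\circ_v$ for some $v$, and \eqref{asym} shows that $v=L_\m$.
\end{proof}

\subsection{The reflection vectors}

\begin{theorem}\label{roots}
For generic $t$ and small $Q>0$, every reflection vector belongs to $\Delta$.
\end{theorem}

\begin{proof}
Choose disjoint small discs centred at the critical values of the $F_k$, and one more, $D$, centred at $0$. Join them to a distant base point by non-crossing paths. For small $Q$ the disc $D$ contains $u'$ and $u''$, and each of the others contains one eigenvalue.

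Continuation along a loop takes $I_v^{(-1)}$ to $I^{(-1)}_{Mv}$ for some $M\in\operatorname{GL}(\lieh)$. Both functions satisfy the last equation in \eqref{ode}, so $M$ is locally constant in $Q$. Letting $Q\to0$ for the loop around one of the discs, we see that $\rk(Mv)=\rk v$ and that the loop takes $I_v^\circ$ to $I^\circ_{Mv}$. So $M$ can be read from Lemma \ref{explicit}.

\smallskip
{\em The critical values.} The loop around a critical value of $F_k$ exchanges two roots $\xi_k$, and does not affect $\log\la$ or the other two polynomials. So $ML_\m=L_{\m'}$ for some $\m,\m'$ that differ only in the $k$-th entry, with $m_k\not\equiv m'_k$. Since $M=s_\be$, the vector $L_\m-L_{\m'}$ is proportional to $\be$. It has norm $2$ by \eqref{LL}. Hence $\be=\pm(L_\m-L_{\m'})\in\Delta$.

\smallskip
{\em The disc $D$.} All roots $\xi_k$ are holomorphic in $D$, and for each $k$ exactly one of them vanishes at $0$. Let $L=L_\m$ correspond to these three roots. For any $\m'$, the order of the corresponding function $\xi_1\xi_2\xi_3/\la$ at $0$ is $(L|L_{\m'})$, by \eqref{LL}. Therefore
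\[
Mv=v+(L|v)\,\delta .
\]
On the other hand $M=s_{\be''}s_{\be'}$, where $\be',\be''$ are the reflection vectors of two paths to $u',u''$. We move these paths continuously with $Q$, so that $\be',\be''$ do not depend on $Q$. Since $M$ is the identity modulo $\delta$, we may choose signs so that $\be''=\be'+m\delta$ with $m\in\C$. Then $s_{\be''}s_{\be'}v=v+m(\be'|v)\delta$. So $m\be'\equiv L$ modulo $\C\delta$, and comparing norms gives $m=\pm1$. After multiplying both vectors by $m$ we have
\[
\be'=L+c\,\delta,\qquad \be''=\be'+\delta,\qquad c\in\C .
\]

\smallskip
{\em The constant $c$.} Put $Z=(I^{(-1)}_{\be'},\one)$ and $g=2\sqrt Q\cosh(Z/2)$. The two reflections take $Z$ to $-Z$ and to $-Z-4\pi\ii$. So $g$ is single-valued in $D\setminus\{u',u''\}$. By Lemma \ref{local}, $Z$ tends to $0$ at $u'$ and $Z+2\pi\ii$ tends to $0$ at $u''$. Thus $g$ is holomorphic in $D$, with $g(u')=2\sqrt Q$ and $g(u'')=-2\sqrt Q$.

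As $Q\to0$, Lemma \ref{explicit} shows that $g$ converges uniformly on $\d D$ to a function $g_0$, holomorphic in $D$, with
\[
g_0^2=e^{2\pi\ii c}\,\frac{\xi_1\xi_2\xi_3}{\la}=e^{2\pi\ii c}\,\frac{\la^2}{T}+O(\la^3).
\]
By Cauchy's formula,
\[
\frac{4\sqrt Q}{u'-u''}=\frac1{2\pi\ii}\oint_{\d D}\frac{g(\la)\,d\la}{(\la-u')(\la-u'')}\ \longrightarrow\ g_0'(0).
\]
Squaring and using Lemma \ref{spectrum} we get $1/T=e^{2\pi\ii c}/T$. Hence $c\in\Z$ and $\be',\be''\in\Delta$.

\smallskip
The $N+1$ reflections just found generate the monodromy group, which therefore preserves $\Delta$. Up to sign, the reflection vector of any other path lies in the orbit of one of these $N+1$ vectors.
\end{proof}

\section{ADE-Toda hierarchies}\label{sec:toda}

\subsection{The phase factors}
Put $\wt\Omega_{v,w}(\la,\mu)=\Omega(\wt\f_v(\la)_+,\wt\f_w(\mu))$. By \eqref{cal} and \eqref{calplus},
\begin{align}
\wt\Omega_{v,w}&=-\rk(v)\wt Z_w(\mu)-\sum_{I_+}\frac{c_{i^*}(v)c_i(w)}{a_i}\,\frac{(\mu/\la)^{\nu_i+\ell}}{\nu_i+\ell}\label{Om1}\\
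&=-\rk(v)\wt Z_w(\mu)+\sum_{m=0}^{\kappa-1}(\si^mv|w)\log\big(1-\eta^m(\mu/\la)^{1/\kappa}\big).\label{Om2}
\end{align}
To check the second line, expand the logarithms and use $c_{i^*}(\si v)=e^{-2\pi\ii\nu_i}c_{i^*}(v)$. With $\log(\la-\mu):=\log\la+\log(1-\mu/\la)$, define
\[
\wt K_{v,w}=\wt\Omega_{v,w}-(v|w)\log(\la-\mu),\qquad
K_{v,w}=\wt K_{v,w}+W(\wt\f_v(\la)_+,\wt\f_w(\mu)_+).
\]
By \eqref{Sbound}, $W(\phi_iz^\ell,\phi_jz^m)=O\big((2C_0)^{\ell+m}/(\ell+m+1)!\big)$. So the last series converges for large $|\la|$ and $|\mu|$. By \eqref{Om2}, $K_{v,w}$ is holomorphic when $\la,\mu$ are large and $\arg(\mu/\la)$ is small, the diagonal included. Lemma \ref{conj}(a) gives the identity of series in $\la^{-1/\kappa}$
\begin{equation}\label{Kseries}
K_{v,w}+(v|w)\log(\la-\mu)=\Omega(\f_v(\la)_+,\f_w(\mu))=\sum_{n\ge0}(-1)^{n+1}\big(I_v^{(n)}(\la),I_w^{(-n-1)}(\mu)\big).
\end{equation}
Under $\d_\la+\d_\mu$ the sum telescopes:
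\begin{equation}\label{transport}
(\d_\la+\d_\mu)K_{v,w}=-\big(I_v^{(0)}(\la),I_w^{(0)}(\mu)\big).
\end{equation}
We abbreviate $K_{v,w}(\la,\la)$ to $K_{v,w}(\la)$.

\begin{lemma}\label{sym}
For $v,w\in\Lambda$ we have $e^{K_{v,w}(\la)}=(-1)^{(v|w)}e^{K_{w,v}(\la)}$.
\end{lemma}

\begin{proof}
The form $W$ is symmetric and $\wt K$ is bilinear. So it suffices to treat $\wt K$, with $v=L_\m$ and $w=L_{\m'}$. Put $\la_k=\eta_k^{m_k}\la^{1/a_k}$ and $\mu_k=\eta_k^{m'_k}\mu^{1/a_k}$. Summing \eqref{Om1} gives
\[
e^{\wt\Omega_{v,w}}=\frac{Q\mu}{\mu_1\mu_2\mu_3}\,\frac{\prod_k(1-\mu_k/\la_k)}{1-\mu/\la}
=Q\,\frac{\prod_{k=1}^3(\mu_k^{-1}-\la_k^{-1})}{\mu^{-1}-\la^{-1}} .
\]
This is symmetric under $(v,\la)\leftrightarrow(w,\mu)$. Now divide by $(\la-\mu)^{(v|w)}$.
\end{proof}

\subsection{The Casimir operator}
Choose representatives $\Delta'\subset\Delta$ of $\Delta/\Z\delta$, and vectors $v_1,\dots,v_N\in\lieh$ with $(v_m|v_{m'})=\delta_{mm'}$. Put
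\[
\cV_v=e^{K_{v,v}(\la)}\,Y_{\f_v(\la)},\qquad
\cT_v=Y^{(2)}_{\d_\la\f_v(\la)}+\d_\la\d_\mu K_{v,v}\big|_{\mu=\la},\qquad
\cC(\la)=\sum_{\al\in\Delta'}\cV_\al-\sum_{m=1}^N\cT_{v_m}.
\]
Define $\wt\cV_v,\wt\cT_v,\wt\cC$ in the same way from $\wt\f$ and $\wt K$. Apply Lemma \ref{conj}(a) to $\wt\f_\al$, and to $h\,\d_\la\wt\f_v$ at order $h^2$. This gives
\begin{equation}\label{CS}
\wt\cC(\la)\,\cD_t^{\otimes2}=\wh S^{-1}\,\cC(\la)\,\cA_t^{\otimes2}.
\end{equation}
We evaluate this expression at pairs $(\x',\x'')$ such that
\begin{equation}\label{discr}
(\x'(z)-\x''(z),P)=n\in\Z .
\end{equation}
In other words, the coordinates $x_0^{01}$ differ by $n$, and the $x^{01}_\ell$ with $\ell>0$ agree.

\begin{lemma}\label{choices}
Under \eqref{discr}, the expression \eqref{CS} does not depend on the choice of $\Delta'$ and of the $v_m$. It is single-valued near $\la=\infty$.
\end{lemma}

\begin{proof}
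We have $(\wt\f_\delta)_+=0$ and $\Omega(\wt\f_\delta,\x'-\x'')=2\pi\ii\,n$. Also $\wt K_{v+c\delta,v+c\delta}=\wt K_{v,v}-2\pi\ii\,c\rk v$. So $\wt\cV_\al$ depends only on $\al$ modulo $\Z\delta$, and $\wt\cT_v$ is a quadratic form on $\lieh/\C\delta$, whose trace is $\sum_m\wt\cT_{v_m}$. A turn around infinity replaces $\Delta'$ and $v_m$ by $\si\Delta'$ and $\si v_m$, which is another admissible choice.
\end{proof}

\subsection{Comparison with the Kac--Wakimoto hierarchy}

\begin{proposition}\label{compare}
Theorem \ref{main} holds if, at $t=0$ and under \eqref{discr}, the coefficient of $\la^{-2}$ in $\wt\cC(\la)\cD_t^{\otimes2}$ vanishes.
\end{proposition}

\begin{proof}
Put ${\bf t}=\ep\x$ and $\la=\zeta^\kappa/\kappa$. Up to a constant factor, $\cD_{\bf a}=e^{\LL\x\RR_{0,1}/\ep}\,\cD_0$. In the tensor square the extra exponential depends only on $\x'+\x''$, so it commutes with every $Y_\f$. We may therefore replace $\cD_0$ by $\cD_{\bf a}$.

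Let $\x',\x''$ have the same $\one$-components, and put $n=n'-n''$ and $C=\kappa^\chi Q$. We claim that the $(n',n'')$-component of the left side of \eqref{HQE} minus the right side is the coefficient of $\zeta^0$ in
\begin{equation}\label{comp}
C^{(n'^2+n''^2)/2}\,\la^2\big(\wt\cC(\la)\cD_{\bf a}^{\otimes2}\big)(\x'+n'\one,\x''+n''\one).
\end{equation}
Take $\Delta'=\Delta^{(0)}$ and $v_m\in\lieh^{(0)}$. By \eqref{change}, \eqref{cal}, \eqref{calplus} and \eqref{dict},
\begin{equation}\label{modes}
\begin{aligned}
\Omega(\wt\f_v,\x'-\x''+n\one)&=n\wt Z_v+\sum_{I_+}(v|H_i)\zeta^{\kappa(\nu_i+\ell)}(y'_{i,\ell}-y''_{i,\ell}),\\
\text{derivative along }(\wt\f_v)_+&=\rk(v)\frac{\d}{\d x_0^{01}}+\sum_{I_+}(v|H_{i^*})\frac{\zeta^{-\kappa(\nu_i+\ell)}}{\kappa(\nu_i+\ell)}\d_{y_{i,\ell}} .
\end{aligned}
\end{equation}

So $Y_{\wt\f_\al}$ and $E_\al\otimes E_{-\al}$ act in the same way on the variables $y$, and both replace $(n',n'')$ by $(n'-r,n''+r)$, where $r=\rk\al$. It remains to compare the scalar factors. Put $U=e^{\wt Z_\al}=C^{-r}\zeta^{\kappa\chi r}e^{2\pi\ii(\rho_b|\al)}$, and divide out $C^{(n'^2+n''^2)/2}$. In \eqref{HQE}, the coefficient $a_\al$, the operators $\d_\omega$, and the prefactors of $\tau_{n'-r}$ and $\tau_{n''+r}$ contribute
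\[
B_\al(C^rU)^r\cdot(C^rU)^{n-2r}\cdot C^{-r(n-r)}=B_\al U^{n-r}.
\]
In \eqref{comp} we get $U^n$ from \eqref{modes}, and $\la^2e^{\wt K_{\al,\al}(\la)}=B_\al U^{-r}$ from \eqref{Om2}. These agree.

Now apply $\la\d_\la$ to \eqref{modes}, and use $(H_i|H_{j^*})=\kappa\delta_{ij}$ and $(\omega_b|\omega_b)=1/\chi$. The coefficient of $\zeta^0$ in $\la^2\sum_mY^{(2)}_{\d_\la\wt\f_{v_m}}$ is
\[
\frac\chi2n^2+\sum_{I_+}(\nu_i+\ell)(y'_{i,\ell}-y''_{i,\ell})(\d_{y'_{i,\ell}}-\d_{y''_{i,\ell}}).
\]
Finally, \eqref{Om1} gives $\sum_m\d_\la\wt K_{v_m,v_m}=\sum_{i\ne01}\frac{(\mu/\la)^{\nu_i}-1}{\la-\mu}$. Hence
\[
\la^2\sum_m\d_\la\d_\mu\wt K_{v_m,v_m}\big|_{\mu=\la}=\frac12\sum_i\nu_i(1-\nu_i)=\sum_k\frac{a_k^2-1}{12a_k}.
\]
This accounts for the right side of \eqref{HQE}.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The KdV hierarchy}
We need one consequence of the bilinear identity.

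\begin{lemma}\label{kdv2}
Let $\f=\f_{A_1}(s)$. If $\tau\in\C[\x][\![\ep]\!]$ satisfies \eqref{kdv1}, then
\[
\Big(\frac{Y_\f+Y_{-\f}}{16s^4}-\frac12Y^{(2)}_{\d_\la\f}-\frac1{8s^4}\Big)\tau^{\otimes2}\in\C[\x',\x''][\![s^2,\ep]\!].
\]
\end{lemma}

\begin{proof}
Put $X(s)=Y_{\f_{A_1}(s)/2}$ and $G(s,s')=Y_{(\f_{A_1}(s)+\f_{A_1}(s'))/2}\,\tau^{\otimes2}$. By \eqref{Y} and \eqref{A1}, $X(s)X(s')\tau^{\otimes2}=\frac{s-s'}{s+s'}G(s,s')$. Therefore
\begin{align*}
\Psi&:=\frac{s^2-s'^2}{ss'}\big(X(s)-X(-s)\big)\big(X(s')-X(-s')\big)\tau^{\otimes2}\\
&\phantom{:}=\frac{(s-s')^2}{ss'}\big(G(s,s')+G(-s,-s')\big)-\frac{(s+s')^2}{ss'}\big(G(s,-s')+G(-s,s')\big).
\end{align*}
By \eqref{kdv1} the first line contains only even non-negative powers of $s'$. The second line is symmetric in $s$ and $s'$. So $\Psi$ is a power series in $s^2$ and $s'^2$.

Expand it in $h=s'^2-s^2$. Up to $O(h^3)$,
\[
\frac{(s-s')^2}{ss'}=\frac{h^2}{4s^4},\qquad\frac{(s+s')^2}{ss'}=4+\frac{h^2}{4s^4},\qquad
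G(s,-s')+G(-s,s')=\Big(2+\frac{h^2}2Y^{(2)}_{\d_\la\f}\Big)\tau^{\otimes2}.
\]
The coefficient of $h^2$ in $\Psi$ is four times the expression in the lemma.
\end{proof}

\subsection{The phase factors along a ray}
From now on $t$ is generic and $Q>0$ is small. Choose disjoint parallel rays from the eigenvalues of $E\bullet$ to infinity. Fix one ray, with end point $u$ and unit eigenvector $e$, and continue the periods inwards along it. Let $\be$ be its reflection vector. Integrating \eqref{transport} continues $K_{v,w}$ analytically to all pairs of points of the open ray.

\begin{lemma}\label{ray}
Let $\la,\mu$ be near $u$, and put $s=\sqrt{\la-u}$ and $s'=\sqrt{\mu-u}$.

{\rm(a)} If $(v|\be)=0$, then $K_{v,\be}(\la)=\Omega(\f_v(\la)_+,\f_\be(\la))$.

{\rm(b)} $K_{\be,\be}(\la,\mu)\equiv-4\log(s+s')+V(e\f_{A_1}(s)_-,e\f_{A_1}(s')_-)$ modulo $2\pi\ii\,\Z$. The last term is a convergent series in $ss'\,\C[\![s^2,s'^2]\!]$.
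\end{lemma}

\begin{proof}
Order the ray so that $u$ is its least point. For $u<\mu<\la$ and any $v\in\lieh$ put
\[
J_v(\la,\mu)=-\int_u^\mu\big(I_v^{(0)}(x+\la-\mu),I_\be^{(0)}(x)\big)\,dx .
\]
For $n\ge0$ the period $I_\be^{(-n-1)}$ vanishes at $u$, so $I_\be^{(-n-1)}(\mu)=\int_u^\mu\frac{(\mu-x)^n}{n!}I_\be^{(0)}(x)dx$. Taylor's formula for $I_v^{(0)}$ at $\la$ therefore gives
\begin{equation}\label{taylor}
J_v(\la,\mu)=\sum_{n\ge0}(-1)^{n+1}\big(I_v^{(n)}(\la),I_\be^{(-n-1)}(\mu)\big)=\Omega(\f_v(\la)_+,\f_\be(\mu)).
\end{equation}
This is valid, and the series converges locally uniformly in complex $\la,\mu$, whenever $I_v^{(0)}$ is holomorphic on the closed disc with centre $\la$ and radius $|\mu-u|$.

That is the case when $\mu$ is large and $\la$ is much larger. Comparing with \eqref{Kseries} we get
\[
K_{v,\be}(\la,\mu)+(v|\be)\log(\la-\mu)=J_v(\la,\mu).
\]
Both sides are analytic, so this holds for all $u<\mu<\la$.

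If $(v|\be)=0$, then \eqref{taylor} applies to all $\la,\mu$ near $u$, and (a) follows. If $v=\be$, it applies for small $|s'|<|s|$. By Lemma \ref{conj}(b) and \eqref{A1} the series is then $2\log\frac{s-s'}{s+s'}$ plus the $V$-term of (b). The $V$-term is a power series that converges for small $|s'|<|s|$, hence in a neighbourhood of the origin. Subtracting $2\log(s^2-s'^2)$ proves (b).
\end{proof}

\subsection{Regularity of the Casimir operator}

\begin{theorem}\label{entire}
Let $t$ be generic and $Q>0$ small, and let $\x',\x''\in H[z]$ satisfy \eqref{discr}. Then the coefficient of each power of $\ep$ in $(\wt\cC(\la)\cD_t^{\otimes2})(\x',\x'')$ is an entire function of $\la$.
\end{theorem}

By \eqref{CS}, this expression is a constant multiple of the value of $\cC(\la)\cA_t^{\otimes2}$ at $((S\x')_+,(S\x'')_+)\in H[z]^2$. Each power of $\ep$ involves finitely many periods, and the functions $K_{v,v}(\la)$ and $\d_\la\d_\mu K_{v,v}|_{\mu=\la}$. By \eqref{transport} these two are primitives of $-(I_v^{(0)},I_v^{(0)})$ and $-(I_v^{(1)},I_v^{(1)})$. So the expression continues along every path avoiding the spectrum.

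It is single-valued near infinity by Lemma \ref{choices}. The loops that go in along one of the rays and around its end point generate the fundamental group of the complement of the spectrum. Hence it suffices to prove that the branch along each ray is holomorphic at the end point $u$.

By Theorem \ref{roots}, $\be$ is a root. By Lemma \ref{choices} we may adapt our choices to it. Take $v_1=\be/\sqrt2$, so that $\cT_{v_1}=\frac12\cT_\be$. Let $\Delta'$ consist of $\pm\be$, of roots orthogonal to $\be$, and of pairs $\al,\al-\be$ with $(\al|\be)=1$. For $(v|\be)=0$ the terms $\cV_v$ and $\cT_v$ are holomorphic at $u$, by Lemma \ref{local}. Two kinds of terms remain. We show that their Laurent expansions in $s=\sqrt{\la-u}$ are power series in $s^2$. Put $\f=e\,\f_{A_1}(s)$, so that $\f_\be=R\f$.

\subsubsection{The $A_1$-subroot system and the Virasoro term}
On the diagonal, $-4\log(s+s')$ has exponential $1/(16s^4)$, and its derivative $\d_\la\d_\mu$ is $1/(4s^4)$. Apply Lemma \ref{conj}(b) to $\pm\f$, and to $h\,\d_\la\f$ at order $h^2$. With Lemma \ref{ray}(b) this gives
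\[
\Big(\cV_\be+\cV_{-\be}-\frac12\cT_\be\Big)\wh R=\wh R\Big(\frac{Y_\f+Y_{-\f}}{16s^4}-\frac12Y^{(2)}_{\d_\la\f}-\frac1{8s^4}\Big).
\]
The bracket on the right acts only on the factor $\tau^{(j)}$ with $e_j=e$, and $\wh R$ does not depend on $s$. By (II) and Lemma \ref{kdv2}, these terms applied to $\cA_t^{\otimes2}$ give a power series in $s^2$.

\subsubsection{The $A_2$-subroot systems}
Let $(\al|\be)=1$ and $v=\al-\be/2$, so that $(v|\be)=0$. Below, all $K$'s are taken on the diagonal. By \eqref{Y} and Lemma \ref{ray}(a),
\[
Y_{\f_{v\pm\be/2}}=e^{\mp K_{v,\be}}\,Y_{\f_v}Y_{\pm\f_\be/2}.
\]
By Lemma \ref{sym},
\[
e^{K_{\al,\al}-K_{\al-\be,\al-\be}}=e^{K_{\al,\be}+K_{\be,\al}-K_{\be,\be}}=-e^{2K_{v,\be}} .
\]
Put $b=e^{K_{\al,\al}-K_{v,\be}}$. The last two formulas and Lemma \ref{conj}(b) give
\[
(\cV_\al+\cV_{\al-\be})\wh R=b\,Y_{\f_v}\big(Y_{\f_\be/2}-Y_{-\f_\be/2}\big)\wh R
=b\,e^{-V(\f_-,\f_-)/4}\,Y_{\f_v}\wh R\,\big(Y_{\f/2}-Y_{-\f/2}\big).
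\]
By \eqref{transport},
\[
\d_\la\log b=-(I_v^{(0)},I_v^{(0)})-\tfrac14(I_\be^{(0)},I_\be^{(0)})=-\frac1{2(\la-u)}+\text{holomorphic}.
\]
So $b$ is $s^{-1}$ times a power series in $s^2$. By \eqref{kdv1}, the last bracket applied to $(\prod_j\tau^{(j)})^{\otimes2}$ is $s$ times a power series in $s^2$. Finally, $V(\f_-,\f_-)$ and the coefficients of $\f_v$ are power series in $s^2$. Hence so is $(\cV_\al+\cV_{\al-\be})\cA_t^{\otimes2}$. This proves Theorem \ref{entire}. \qed

\subsubsection{Proof of Theorem \ref{main}}
Consider $(\wt\cC(\la)\cD_t^{\otimes2})(\x'+n'\one,\x''+n''\one)$, where $\x'$ and $\x''$ have the same $\one$-components, as a formal series in $\x'$, $\x''$, $\ep$ and $\la^{-1/\kappa}$. Shifts by multiples of $\one$ cause no difficulty, because each power of $\ep$ in $\log\cD_t$ has bounded degree in $\x$, and $W(\one,\one)=(t,\one)=0$. Every coefficient of the series is a polynomial in $Q^{\pm1}$ and finitely many double brackets. So it is a polynomial in $t$ and $Q^{\pm1}$.

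Let $t$ be generic and $Q>0$ small. For large $|\la|$ and for $\x',\x''$ of bounded degree in $z$, each power of $\ep$ carries a holomorphic function of $(\la,\x',\x'')$, by \eqref{CS}. By Theorem \ref{entire}, its integral against $\la\,d\la$ over a large circle is zero for all $\x',\x''$. So in each Taylor coefficient the term $\la^{-2}$ is absent.

These $(t,Q)$ are Zariski dense. Hence the coefficient of $\la^{-2}$ vanishes for all $t$ and all $Q\ne0$. Now put $t=0$ and apply Proposition \ref{compare}. \qed

\section{An example: $\PP^1_{2,2,2}$}\label{sec:ex}
Let ${\bf a}=(2,2,2)$, and let $t_1,t_2,t_3$ be distinct positive numbers. The roots in Lemma \ref{explicit} are
\[
\xi_k^\pm=\tfrac12\Big(-t_k\pm\sqrt{t_k^2+4\la}\Big).
\]
They collide at $\la=-t_k^2/4$, which gives the reflection vector $\pm\gamma_{k,1}$ modulo $\delta$. On the positive real axis $\xi_k^+$ is positive, grows like $\sqrt\la$ and vanishes at $0$. So for this path we may take $L=L_0=\gamma_b$. The two small eigenvalues are asymptotic to $\pm2\sqrt{t_1t_2t_3Q}$, and both have the reflection vector $\pm\gamma_b$ modulo $\delta$. The five eigenvalues of $E\bullet$ thus correspond to the nodes of the diagram $D_4$, with the branching node counted twice.

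\end{document}
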